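\documentclass[oneside]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}

\newcommand{\cut}{\backslash\backslash}
\newcommand{\calT}{\mathcal{T}}
\newcommand{\calG}{\mathcal{G}}
\newcommand{\calW}{\mathcal{W}}

\title{Short hierarchies and the certification of incompressibility}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Lackenby's theorem that deciding whether a boundary pattern on a compact orientable 3-manifold is essential lies in NP and co-NP. The theorem yields algorithms for incompressibility and unknot recognition, and it places knottedness in NP. Our certificate for an essential pattern consists of four normal surfaces, whatever the size of the input. The main step shows that any essential surface can be traded for one of exponential weight with the same guts.
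\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

Many algorithms for 3-manifolds must test a surface for incompressibility, and unknot recognition is the best known instance of this test. Lackenby \cite{L26} recently settled the certification of a general form of the problem, which is phrased in terms of boundary patterns.

A \emph{boundary pattern} on a compact orientable 3-manifold $M$ is a disjoint union $P$ of simple closed curves and trivalent graphs in $\partial M$. Call a disc in $\partial M$ \emph{standard} if it meets $P$ in the empty set, a properly embedded arc or a properly embedded tripod. A properly embedded disc in $M$ is \emph{violating} if its boundary crosses $P$ transversely at most three times and bounds no standard disc. The pattern is \emph{essential} if there is no violating disc. The problem {\sc Essential boundary pattern} asks whether $P$ is essential, given a triangulation of $M$ with $P$ as a subcomplex. The manifold may be reducible.

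\begin{theorem}[Lackenby]\label{Thm:Main}
{\sc Essential boundary pattern} is in NP and co-NP.
\end{theorem}

The theorem is Lackenby's \cite[Theorem 1.6]{L26}; our contribution is the proof. The other results in the introduction of \cite{L26} follow from it and from its certificates.

\begin{corollary}\label{Cor:NP}
Deciding whether a compact orientable 3-manifold has incompressible boundary is in NP, and so is deciding whether a knot in the 3-sphere is non-trivial.
\end{corollary}

\begin{corollary}\label{Cor:Algorithms}
Let $M$ be a triangulated compact orientable irreducible 3-manifold. There is an algorithm that decides whether a simplicial pattern on $M$ is essential, and produces a violating disc if it is not. There is also an algorithm that decides whether an orientable normal surface in $M$ is incompressible. In particular, the unknot can be recognised.
\end{corollary}

Algorithms for incompressibility go back to Haken \cite{Haken}. Certificates of compressibility were found by Hass, Lagarias and Pippenger \cite{HLP} for knots, and by Ivanov \cite{Ivanov} in general. Corollary \ref{Cor:NP} was first proved by Lackenby \cite{L21}, using sutured hierarchies and following an argument of Agol. For knots there is another route, due to Kuperberg \cite{Kuperberg}, through gauge theory and the generalised Riemann hypothesis. Baldwin and Sivek \cite{BS} showed that a quasi-Riemann hypothesis, of which a proof has been announced, is enough. That route does not treat boundary patterns.

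The hierarchies in \cite{L21,L26} have length growing with the input, so their complexity must be controlled over many steps. In \cite{L26} this takes normal surfaces in handle structures, a complexity that decreases, a theorem that only finitely many handle types occur, and a procedure for repairing compressible annuli. The weights of the surfaces are bounded by adapting the work of Tollefson and Wang \cite{TW}.

We need none of these, because we cut only a bounded number of times. A union of spheres first makes $M$ irreducible. We then cut along closed surfaces, along a surface dual to a suitable cohomology class, and along discs. After each cut we discard the non-trivial $I$-bundles between parallel normal discs and retriangulate what is left, the \emph{guts}. With only three such rounds, the size of the triangulation may grow polynomially in each. The price is that the three surfaces are prescribed, and we know nothing about their weights. So the central result is Proposition \ref{Prop:Light}: every essential surface, suitably positioned, has the same guts as a normal surface of exponential weight.

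Several ingredients are borrowed. Hierarchies of bounded length are due to Jaco \cite[Chapter IV]{Jaco}, and the three stages are those of the very short hierarchies of Aitchison and Rubinstein \cite{AR}. The use of parallelity bundles with the algorithm of Agol, Hass and Thurston \cite{AHT} comes from \cite{L21}. Our exchange arguments descend from those of Floyd and Oertel \cite{FO} and Jaco and Oertel \cite{JO}, and Baroni \cite{Baroni} has studied the guts of a least-weight fibre for a related purpose. Section \ref{Sec:Patterns} is standard material, going back to Johannson \cite{Johannson}, and its proofs are close to those in \cite{L26}. No result of \cite{L21} or \cite{L26} is assumed. Note that the algorithms in Corollary \ref{Cor:Algorithms} search for a certificate. We do not reproduce the procedure of \cite{L26} that builds and repairs a hierarchy without such a search.

Section \ref{Sec:Patterns} treats patterns, and Section \ref{Sec:Guts} defines and computes guts. Sections \ref{Sec:Least} and \ref{Sec:Light} contain the main argument. The two certificates are given in Sections \ref{Sec:Essential} and \ref{Sec:Inessential}, and the corollaries are deduced in Section \ref{Sec:Algorithms}.

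\section{Boundary patterns and essential surfaces}\label{Sec:Patterns}

We work in the PL category, and all 3-manifolds are compact and orientable. Surfaces in $(M,P)$ are compact, properly embedded and transverse to $P$. They are two-sided, except possibly when they occur as normal summands. Isotopies preserve $P$. The manifold $M\cut S$ obtained by cutting along $S$ has two copies of $S$ in its boundary, whose union we call $S^\pm$. Its pattern consists of $\partial S^\pm$ and what remains of $P$.

The points of $S\cap P$ are the \emph{corners} of $S$. A disc with $k$ corners is a \emph{$k$-gon}, and it is a \emph{small polygon} if $k\leq 3$. A small polygon is \emph{trivial} if it is not violating. In an irreducible manifold, it then cuts off a ball. We will use two elementary facts.
\begin{enumerate}
\item[(A)] A subdisc of a standard disc, with boundary transverse to $P$, meets $P$ in arcs and tripods. So it is standard if its boundary meets $P$ at most three times.
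\item[(B)] Cutting along spheres, capping the new boundary with balls and deleting closed components do not change which curves in $\partial M$ bound discs. So they do not affect whether $P$ is essential.
\end{enumerate}

\begin{definition}
A \emph{curve} in $S$ is a simple closed curve or a properly embedded arc, disjoint from $P$. A \emph{cap} cut off by a curve $c$ is a disc in $S$ with frontier $c$ and at most one corner. A small polygon $Q$ in $M\cut S$ meets $S^\pm$ in at most one curve. If it meets $S^\pm$ in $c$, we call $Q$ a \emph{surgery disc} for $S$ along $c$.
\end{definition}

Every curve in a small polygon cuts off a cap, and a curve inside a cap cuts off a smaller cap. A curve cuts off caps on both sides only if it lies in a sphere or a small polygon. If a surgery disc $Q$ is trivial in $M\cut S$, then its standard disc meets $S^\pm$ in a cap. If also $M\cut S$ is irreducible, then $Q$ is parallel to this cap, and replacing the cap by $Q$ is an isotopy of $S$.

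\begin{lemma}[Surgery on a violating disc]\label{Lem:Surgery}
Let $S$ be a violating disc, and let $Q$ be a surgery disc along a curve that cuts off a cap $D$. Then $D\cup Q$ or $(S-D)\cup Q$ is violating.
\end{lemma}

\begin{proof}
If the curve is closed, then $(S-D)\cup Q$ has the same boundary as $S$. Otherwise $D\cup Q$ has at most two corners. If it is trivial, its standard disc does not contain $\partial S$, by (A). Pushing across this standard disc isotopes $\partial S$ to the boundary of $(S-D)\cup Q$.
\end{proof}

\begin{lemma}[Pulling back]\label{Lem:PullBack}
If the pattern on $M\cut S$ is essential, then so is $P$.
\end{lemma}

\begin{proof}
Let $Q$ be a small polygon in $M$, isotoped to minimise $|\partial Q\cap\partial S|$. The hypothesis makes $S$ incompressible, so we may remove the closed curves of $Q\cap S$ without changing $\partial Q$. Suppose that $m\geq 1$ arcs remain. They cut $Q$ into $m+1$ discs in $M\cut S$ with at most $4m+3$ corners in total. One of these is small, hence trivial. The part of its standard disc in $\partial M$ is a bigon between $\partial Q$ and $\partial S$, crossed by at most one arc of $P$. An isotopy across it contradicts minimality. So $Q$ misses $S$, and $\partial Q$ bounds a standard disc in $\partial(M\cut S)$. This contains no component of $\partial S^\pm$, so it lies in $\partial M$.
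\end{proof}

\begin{definition}
A surface $S$ is \emph{essential} if no component is a sphere or a small polygon, and the pattern on $M\cut S$ is essential. We allow $S$ to be empty or to have boundary-parallel components.
\end{definition}

An essential surface is incompressible. Hence the components of $M\cut S$ are $\pi_1$-injective in $M$, and they are irreducible when $M$ is.

\begin{lemma}[Recognising essential surfaces]\label{Lem:Criterion}
Let $P$ be essential, and let $S$ have no sphere or small polygon components. If every curve along which $S$ has a surgery disc cuts off a cap, then $S$ is essential.
\end{lemma}

\begin{proof}
We claim that no component of $\partial S$ lies in a standard disc. Otherwise an innermost one bounds a subdisc $\Delta$. Pushed into $M$, this is a surgery disc, so $\partial\Delta$ bounds a disc component of $S$. That component has at least four corners, so $P\cap\Delta$ is disconnected by (A). Take an arc in $\Delta-P$ separating two components of $P\cap\Delta$. Either half of $\Delta$ pushes in to a surgery disc along an arc with at least two corners on each side. This contradiction proves the claim.

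Let $Q$ be a small polygon in $M\cut S$. If it misses $S^\pm$, then $\partial Q$ bounds a standard disc in $\partial M$, which misses $\partial S$ by the claim. Otherwise $Q$ is a surgery disc along a curve that cuts off a cap $D$. If the curve is closed, then $D$ is a standard disc for $Q$. If it is an arc, then $D\cup Q$ has at most two corners in $M$, and so has a standard disc $\Delta$. The interior of $\Delta$ misses $\partial S$ by the claim, and $\Delta\cup D$ is a standard disc for $Q$.
\end{proof}

\begin{lemma}[Finding essential surfaces]\label{Lem:Exist}
Let $M$ be irreducible and $P$ essential. Any oriented surface $S$ is homologous to an essential surface $S^*$, in such a way that each component of $S$ is homologous to a union of components of $S^*$. If $S$ consists of discs, then so does $S^*$.
\end{lemma}

\begin{proof}
Discard spheres and small polygons whenever they occur; they are null-homologous. Whenever there is a surgery disc along a curve that cuts off no cap, surger along it. If this process stops, then Lemma \ref{Lem:Criterion} completes the proof.

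For a connected surface $F$, set $\kappa(F)=|F\cap P|-4\chi(F)\geq -8$. Surgery along a closed curve lowers the total of $\kappa$ by $8$, and each resulting component has $\kappa\geq-4$. Surgery along an arc lowers it by $4-2j$, where $j\leq 1$ counts the points of $P$ on the surgery disc, and each resulting component has $\kappa\geq j-2$. In both cases $F$ is replaced by at most two components, each with smaller $\kappa$. So the process stops.
\end{proof}

\begin{lemma}[$I$-bundles]\label{Lem:Bundles}
Let $Z$ be a compact connected surface with finitely many marked points on its boundary. Give the orientable $I$-bundle over $Z$ the pattern formed by the boundary of the $(\partial I)$-bundle and the fibres over the marked points. This is essential unless $Z$ is a disc with at most three marked points.
\end{lemma}

\begin{proof}
This is clear for the sphere and the projective plane. It also holds for a disc with at least four marked points: the graph dual to the pattern is simple, and all its 3-cycles bound faces. Any other closed $Z$ may be cut along an essential two-sided curve. Any $Z$ with boundary may then be cut to a disc along non-separating arcs, each of which adds four marked points. Apply Lemma \ref{Lem:PullBack} to the annuli and 4-gons over these curves.
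\end{proof}

\section{The guts of a normal surface}\label{Sec:Guts}

Let $\calT$ be a triangulation of $M$ with $n$ tetrahedra and with $P$ in its 1-skeleton. After subdividing twice, we may assume that it is simplicial. The \emph{weight} of a surface is its number of intersections with the edges. A quantity is \emph{exponential} if it is at most $2^{p(n)}$ for a universal polynomial $p$. Normal surfaces are given by their coordinates in binary. One with even coordinates is two-sided.

The discs of a normal surface $S$ of one type in one tetrahedron form a \emph{stack}. We draw triangles transverse to the segments issuing from the vertex they cut off, and quadrilaterals transverse to the segments joining the two edges they miss. Projection along these segments onto a model disc of area one defines \emph{area} on $S$.

The surface cuts the tetrahedra into \emph{cells}. A cell between two discs of a stack is \emph{parallel}, and the segments give it \emph{fibres}, which agree on common faces. The union in $M\cut S$ of the other closed cells is the \emph{core}. There are at most $6n$ core cells, and the core contains every vertex.

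\begin{definition}
Remove a thin regular neighbourhood of the core from $M\cut S$. What is left is an $I$-bundle, the \emph{parallelity bundle}. Its frontier is a union of fibres and consists of annuli and 4-gons, the \emph{walls}. Each wall meets $S^\pm$ in two curves, its \emph{ends}.

A \emph{plug} is a copy of $D\times I$ in $M\cut S$ that meets $S^\pm$ in two caps $D\times\partial I$. We require its frontier to be $c\times I$, where $c$ is the frontier of the cap $D$, and we require it to meet $P$ in $(D\cap P)\times I$. Its product structure need not agree with the fibres. A component of the parallelity bundle is \emph{trivial} if it is a plug. Equivalently, it has a disc as base, exactly one wall, and at most one fibre in $P$.

The \emph{guts} $\calG(S)$ are the union of the neighbourhood of the core and the trivial components. Let $\calW(S)$ be their frontier. The guts inherit a pattern from $(M\cut S)\cut\calW(S)$.
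\end{definition}

One exceptional case occurs when $S$ is a fibre of $M$. For connected $M$, call the guts \emph{degenerate} if $\calW(S)$ is a single wall and $\partial\calG(S)$ is a sphere divided up exactly like the boundary of a plug. Let $M_S$ be empty if the guts are degenerate, and $\calG(S)$ otherwise. For disconnected $M$, define $M_S$ one component at a time.

\begin{lemma}[Passing to the guts]\label{Lem:Sound}
Let $S$ be a two-sided normal surface with no small polygon components. If the pattern on $M_S$ is essential, then so is $P$.
\end{lemma}

\begin{proof}
We may assume that $M$ is connected. Cutting $M\cut S$ along $\calW(S)$ gives $\calG(S)$ and the non-trivial components of the parallelity bundle. The latter are essential by Lemma \ref{Lem:Bundles}. Indeed, a base that is a disc with at most three marked points gives either a trivial component or a small polygon in $S$. So if $M_S=\calG(S)$, we apply Lemma \ref{Lem:PullBack} twice.

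Degenerate guts are the connected sum of a plug and a closed manifold. Up to that summand, $M\cut S$ is then an $I$-bundle with $(\partial I)$-bundle $S^\pm$. Apply (B) and Lemmas \ref{Lem:Bundles} and \ref{Lem:PullBack}.
\end{proof}

We use the weighted orbit-counting algorithm \cite[Theorem 16]{AHT}. Its input is $k$ isometries between subintervals of $\{1,\dots,N\}$, and a weight function to $\mathbb Z_{\geq0}^d$ that is constant on each of $m$ subintervals and has total weight at most $L$. It lists the weights of the orbits, with multiplicities, in time polynomial in $k$, $m$, $d$, $\log N$ and $\log L$.

\begin{lemma}[Computing the guts]\label{Lem:Compute}
Given a two-sided normal surface $S$, one can decide in polynomial time whether it has a small polygon component, and triangulate $M_S$ with its pattern. The number of tetrahedra is bounded by a polynomial in $n$ alone.
\end{lemma}

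\begin{proof}
Number the discs of $S$ stack by stack. Adjacency across faces is then given by $O(n)$ isometries of intervals. Weights that count discs, arcs, points and corners give the Euler characteristic and number of corners of each component, and tell us whether it has boundary.

The core meets the edges in $O(n)$ segments, so its neighbourhood meets $O(n^2)$ cells. These can be located from the coordinates, and so the neighbourhood and its walls can be triangulated directly.

Now number the parallel cells. Their orbits under adjacency across faces are the components of the parallelity bundle. The Euler characteristic of a base is its number of cells, minus its number of rectangles shared by two cells, plus its number of interior edge segments outside the core. Charge each rectangle and segment to one incident cell, by a rule depending only on the face or edge. Use further coordinates to count fibres in $P$, and to mark one cell beside each wall. These weights are constant on polynomially many intervals, so orbit counting identifies the trivial components. Attach a fixed triangulated plug to each of their walls. Degeneracy can be read off from the result.
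\end{proof}

A non-zero non-negative integer solution of a homogeneous linear system is \emph{fundamental} if it is not a sum of two such solutions. Suppose there are $m$ variables, and each equation has integer coefficient vector of length at most $K$. Then fundamental solutions have entries at most $mK^m$; see \cite[Lemma 3]{King}.

Let $\Sigma$ be a normal union of spheres. Attach a 2-handle to the neighbourhood of its core along each wall. Cap off the boundary spheres not in $\partial M$, delete closed components, and call the result $M^\Sigma$. As above, it can be triangulated in polynomial time. The walls extend to disjoint spheres in the manifold obtained by capping off $M\cut\Sigma$. Hence $M^\Sigma$ arises from that manifold by the operations in (B). In particular, $P$ is essential in $M$ if and only if it is essential in $M^\Sigma$.

\begin{lemma}[Removing spheres]\label{Lem:Spheres}
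There is a normal union of spheres $\Sigma$ of exponential weight such that $M^\Sigma$ is irreducible.
\end{lemma}

\begin{proof}
This is due to King \cite[Lemmas 4 and 5]{King}. He works in closed manifolds, so we recall the argument. We build $\Sigma$ one sphere at a time, with no two normally parallel. Suppose that a normal sphere $F$ misses $\Sigma$ and is not normally parallel to any component. A closed normal surface missing $\Sigma$ is determined by its numbers of discs of each type in the core cells, and its numbers of sheets in the components of the parallelity bundle. These are polynomially many variables, subject to matching equations with bounded coefficients.

Write $F$ as a sum of fundamental solutions. By additivity of Euler characteristic, some summand is a sphere or a projective plane. Add it, or its double, to $\Sigma$. The new sphere is not parallel to an old one. For a sphere parallel to $\Sigma$ splits off from any sum as a component, and a twisted $I$-bundle of parallel cells contains only one normal sphere, so it would be $F$.

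Each step multiplies the weight by at most an exponential factor, and Kneser's bound stops the process after $O(n)$ steps. Then $M\cut\Sigma$ caps off to an irreducible manifold, since an essential sphere could be normalised in the complement of $\Sigma$. So $M^\Sigma$ is irreducible.
\end{proof}

\section{Surfaces of least weight}\label{Sec:Least}

In this section and the next, $M$ is connected and irreducible, with non-empty boundary. Number the edges $e_1,e_2,\dots$, and for a surface $S$ in general position set
$$w(S)=(|S\cap P|,\,|S\cap e_1|,\,|S\cap e_2|,\dots).$$
We order these vectors lexicographically. This is a well-ordering, compatible with addition. Breaking ties in this way is useful because a normal surface is determined by $w$. A \emph{returning arc} is an arc of intersection with a face that has both ends on one edge. Say that $S^*$ \emph{beats} $S$ if $w(S^*)<w(S)$, or if $w(S^*)=w(S)$ and $S^*$ has a returning arc.

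Haken's procedure \cite[Section 3.3]{Matveev} makes any surface normal. It uses isotopies, surgeries along surgery discs that miss $P$, and the removal of spheres and trivial polygons. (An arc returning to an edge of $P$ is removed by surgeries beside that edge, which split off a trivial 2-gon.) No step increases the number of intersections with any edge, and some step decreases it if there is a returning arc.

For an essential surface each surgery disc is trivial, so the procedure amounts to an isotopy. For a violating disc, each surgery leaves a violating disc by Lemma \ref{Lem:Surgery}. We may therefore make the following definition.

\begin{definition}
Each essential surface is isotopic to a normal surface that is beaten by no isotopic surface. If $P$ is inessential, there is a normal violating disc that is beaten by no violating disc. We call such surfaces \emph{minimal}. A \emph{minimal double} is a pair of normally parallel copies of a minimal essential surface.
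\end{definition}

A minimal double is essential, by Lemma \ref{Lem:Bundles}. It is minimal, as we see by considering each copy separately.

An annulus or 4-gon $V$ in $M\cut S$ is \emph{vertical} if it is a union of fibres, is transverse to the faces, misses the core and the edges, and has ends $c_1,c_2$ that are disjoint curves in $S$. The walls of a minimal double are vertical, because they meet each component of $S$ from one side only. If $c_1$ cuts off a cap $D_1$ not containing $c_2$, then $V$ together with a parallel copy of $D_1$ is a surgery disc along $c_2$. We write this disc as $V\cup D_1$.

\begin{lemma}[Exchanges]\label{Lem:Exchange}
Let $S$ be a two-sided normal surface with no sphere components, and let $V$ be vertical with ends $c_1,c_2$.
\begin{enumerate}
\item If $c_1\cup c_2$ is the frontier of a connected subsurface $A$ of $S$, then $(S-A)\cup V$ beats $S$.
\item Suppose that $c_1$ and $c_2$ cut off disjoint caps $D_1$ and $D_2$. Obtain $S_1$ from $S$ by replacing $D_1$ with $V\cup D_2$, and $S_2$ by replacing $D_2$ with $V\cup D_1$. If neither beats $S$, then the caps lie on the same side of $V$ and have equal area, and $S_2$ is normal with the same coordinates as $S$.
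\end{enumerate}
\end{lemma}

\begin{proof}
If $V$ misses the faces, then its ends bound parallel discs in a single cell, and both statements are clear. Otherwise, choose a face and a type of normal arc in it such that $V$ passes between two arcs of this type. Among the fibres of $V$ between such arcs, take one nearest to an edge that the arcs meet. Its endpoints are joined to that edge by subarcs $\rho_1,\rho_2$ of $S$. These leave $c_1,c_2$ on the same side of $V$, and do not meet $c_1\cup c_2$ again. The fibre, $\rho_1$ and $\rho_2$ form a returning arc of any surface that contains them.

(1) If $A$ meets an edge, then $w$ decreases. Otherwise $A$ contains neither $\rho_1$ nor $\rho_2$, and the new surface has a returning arc.

(2) We have $w(S_1)+w(S_2)=2w(S)$, so all three vectors are equal. If the caps were on opposite sides of $V$, then exactly one $\rho_i$ would lie in $D_i$, and $S_1$ or $S_2$ would have a returning arc. So they are on the same side. We can then tilt $V$ to make $S_2$ transverse to the fibres. Each component of its intersection with a tetrahedron covers a model disc, so $S_2$ is normal. As $w(S_2)=w(S)$, the two surfaces have the same coordinates and so the same area. Hence so do $D_1$ and $D_2$.
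\end{proof}

\begin{lemma}[All or nothing]\label{Lem:Plug}
Let $S$ be a minimal double, and let $V$ be vertical. If an end of $V$ cuts off a cap, then $V$ cuts off a plug from $M\cut S$. Its two caps have equal area, and it contains either all of the core or none of it.
\end{lemma}

\begin{proof}
Label the ends so that $c_1$ cuts off a cap $D_1$ not containing $c_2$. The surgery disc $V\cup D_1$ is trivial, so it is parallel across a ball $B$ to a cap $D_2$ cut off by $c_2$. Replacing $D_2$ by $V\cup D_1$ is an isotopy. If $D_1\subset D_2$, this contradicts Lemma \ref{Lem:Exchange}(1) with $A=D_2-D_1$. So the caps are disjoint, and $B$ together with a collar on $D_1$ is a plug $W$. Both $S_1$ and $S_2$ are isotopic to $S$, so Lemma \ref{Lem:Exchange}(2) applies.

Let $F$ be the component of $S^\pm$ containing $D_2$. Let $U$ be a thin neighbourhood of $F\cup B$ in $M\cut S$, with frontier $F'$. Then $F'$ is a copy of a component of $S_2$, and it is normal with the same coordinates as $F$. So in $M$ the frontier $F\cup F'$ of $U$ has an even number of discs of each type.

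A core cell lies in $W$ exactly when its part away from $S$ lies in $U$. Two core cells in one tetrahedron are separated by whole stacks, and so by an even number of discs of $F\cup F'$. Thus both lie in $W$ or neither does. Adjacent tetrahedra share a vertex, which lies in a core cell of each. Since $M$ is connected, the lemma follows.
\end{proof}

\begin{proposition}[The guts of a minimal double]\label{Prop:Guts}
For a minimal double $S$, one of the following holds.
\begin{enumerate}
\item[(i)] No wall cuts off a plug containing the core, and $\calW(S)$ is essential in $M\cut S$.
\item[(ii)] Exactly one wall cuts off a plug containing the core, and this plug is $\calG(S)$.
\end{enumerate}
\end{proposition}

\begin{proof}
A plug that is cut off by a wall and misses the core is a trivial component of the parallelity bundle.

Suppose that a wall $V$ cuts off a plug $W$ containing the core. Every other wall lies in $W$, so its ends cut off smaller caps. Its plug then misses $V$, and so misses the core by Lemma \ref{Lem:Plug}. The component of the bundle adjacent to $V$ is not trivial, since an end of $V$ cannot cut off caps on both sides. So (ii) holds.

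Now suppose that there is no such wall. By Lemma \ref{Lem:Plug}, no end of a wall in $\calW(S)$ cuts off a cap. We apply Lemma \ref{Lem:Criterion} to $\calW(S)$. Suppose that it has a surgery disc $Q$ along a curve $\alpha$ in a wall $V$, where $\alpha$ cuts off no cap from $V$. Then $\alpha$ is parallel to the ends of $V$ or joins them. In the first case, $Q$ and half of $V$ form a surgery disc for $S$ along an end. That end cuts off a cap, which is impossible.

In the second case, the rest of $\partial Q$ is an arc with both endpoints in $S^\pm$ that crosses the pattern at most once. So it lies in $S^\pm$. Surgery on $V$ along $Q$ gives a 0-gon or two 2-gons in $M\cut S$. These are trivial and cut off balls. If one of the balls contains $Q$, then the ends of $V$ lie in a cap and so cut off caps, which is impossible. Otherwise the balls and a neighbourhood of $Q$ form a product region, missing $P$, between $V$ and an annulus or rectangle $A$ in $S^\pm$. Then $(S-A)\cup V$ is isotopic to $S$, contradicting Lemma \ref{Lem:Exchange}(1).
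\end{proof}

\section{Reducing the weight while keeping the guts}\label{Sec:Light}

Let $S$ be a two-sided normal surface. Its core meets the edges in $O(n)$ segments. These divide the points of $S$ on the edges into $O(n)$ runs of consecutive points, which we call \emph{blocks}. Let $y=(y_b)$ list their sizes. A stack meets each of its three or four edges in a union of consecutive blocks. The \emph{block equations} say that, for each stack, these unions have equal size. Their fundamental solutions have exponential entries.

A non-negative integer solution $z$ gives a normal surface $S(z)$. We place $z_b$ points in the interval occupied by the block $b$, and span them by discs of the types of the stacks. If $y=z+z'$, we draw $S(z)$ and $S(z')$ in general position, with only discs of the same type meeting. The \emph{regular switch} replaces the two sheets at each double curve by their upper and lower envelopes, and it yields $S$.

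At a double curve that is two-sided in the summands, the two new sheets are joined by a thin vertical surface. At a one-sided double curve they are joined by a M\"obius band. The curves along which these meet $S$ are the \emph{trace curves}. They cut $S$ into \emph{patches}, each coming from one summand. The two patches on a given side of one of these vertical surfaces come from different summands.

\begin{proposition}[A light surface with the same guts]\label{Prop:Light}
Let $P$ be essential, and let $S$ be a minimal double. Then there is a normal surface $S'$ of exponential weight, with even coordinates and no small polygon components, such that $\calG(S')$ and $\calG(S)$ are the same manifold with the same pattern and frontier.
\end{proposition}

\begin{proof}
Every block of $S$ has even size. Write $y/2$ as a sum of fundamental solutions. Keep at most one summand for each block, so that the sum of those kept is positive on every block, and let $z$ be twice this sum. Then $z$ has exponential entries and $2\leq z_b\leq y_b$. Set $S'=S(z)$ and $G=S(y-z)$. Both have even coordinates, so both are two-sided.

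We may give the first and last points of each block to $S'$. Then $G$ misses the core of $S'$, which is also the core of the sum $S$. Among all positions with this property, choose one with fewest double curves. Take the neighbourhood of the core so thin that it misses $G$. Then $S$ and $S'$ have the same walls.

\medskip
\emph{Claim. Suppose that some trace curve cuts off a cap from $S$. Then Proposition \ref{Prop:Guts}(ii) holds, and every such cap has greater area than the caps of the plug $\calG(S)$.}
\medskip

Take such a cap of least area. By Lemma \ref{Lem:Plug}, the vertical surface at the corresponding double curve cuts off a plug $W$ whose two caps have this area. Neither contains another trace curve, so they are patches, say $D'$ from $S'$ and $D$ from $G$. As $D$ misses the core, the fibres issuing from it fill $W$.

If $D'$ also missed the core, we could push $D$ along these fibres to just beyond $D'$. This would remove a double curve while keeping $G$ off the core. So $D'$ meets the neighbourhood of the core. Take a component of this intersection. The curve in its frontier that separates it from the frontier of $D'$ is the end of a wall. It cuts off a smaller cap within $D'$, on the core side of the wall. By Lemma \ref{Lem:Plug}, that wall cuts off a plug containing the core. This proves the claim.

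Suppose that Proposition \ref{Prop:Guts}(i) holds. Then no trace curve cuts off a cap from $S$. Nor does a double curve cut off a cap from $S'$, since an innermost one would give a patch that is a cap. So the caps of a trivial component of either parallelity bundle contain no trace curve or double curve, and that component is untouched by the switch. Hence the two bundles have the same trivial components, and $\calG(S')=\calG(S)$. Similarly, a small polygon component of $S'$ would contain no double curve, and would be a component of $S$.

Suppose that (ii) holds, and let $W=\calG(S)$. By the claim, its caps contain no trace curves. So $W$ is untouched by the switch, together with the trivial components inside it. It is therefore a plug in $M\cut S'$ containing the core, and $M\cut S'$ is an $I$-bundle. If $S'$ had a small polygon component, then every component of $M\cut S'$ would be a product over a disc. The polygon would be non-separating, hence violating. So there is no such component. Finally, $W$ contains the vertices in $\partial M$, so its frontier is a 4-gon. The component of the bundle on the other side is not trivial, as otherwise two caps would form a small polygon in $S'$. Thus $\calG(S')=W$.
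\end{proof}

\section{Certifying an essential pattern}\label{Sec:Essential}

Call a normal surface \emph{admissible} if it has even coordinates and no small polygon components. We first combine the last two sections.

\begin{corollary}[One round]\label{Cor:Round}
Let $M$ be irreducible with no closed components, let $P$ be essential, and let $F$ be an essential surface. Then there is an admissible surface $S'$ of exponential weight such that $M_{S'}$ is irreducible, has no closed components and has essential pattern. Moreover, $M_{S'}$ embeds in $M\cut F$ with $\pi_1$-injective components.
\end{corollary}

\begin{proof}
Work in one component of $M$ at a time. Isotope $F$ to be minimal, let $S$ be its double, and take $S'$ from Proposition \ref{Prop:Light}. In case (ii) of Proposition \ref{Prop:Guts}, $M_{S'}$ is empty. In case (i), $\calG(S)$ is a union of components of $(M\cut S)\cut\calW(S)$, where $S$ and $\calW(S)$ are essential. It misses the product between the two copies of $F$.
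\end{proof}

The certificate that $P$ is essential consists of the coordinates of:
\begin{enumerate}
\item a normal union of spheres $\Sigma$ in $M$, which determines $M_0=M^\Sigma$;
\item for $i=1,2,3$, an admissible surface $S_i$ in $M_{i-1}$, which determines $M_i=(M_{i-1})_{S_i}$.
\end{enumerate}

The verifier checks these conditions and triangulates each $M_i$, as in Lemma \ref{Lem:Compute}. Since there are only four steps, this takes polynomial time. It then checks that $\partial M_3$ is a union of spheres, on each of which the pattern is empty or connected. The complementary regions of a non-empty pattern are then discs, so up to isotopy only polynomially many curves cross it at most three times. The verifier checks that each bounds a standard disc. If all the checks succeed, then the pattern on $M_3$ is essential. So $P$ is essential, by Lemma \ref{Lem:Sound} and (B).

Conversely, suppose that $P$ is essential. Take $\Sigma$ from Lemma \ref{Lem:Spheres}, so that $M_0$ is irreducible. We obtain each $S_i$ by applying Corollary \ref{Cor:Round} to an essential surface $F_i$ in $M_{i-1}$. So the certificate has polynomial size, and every $M_i$ is irreducible with essential pattern. It remains to choose the $F_i$ so that $\partial M_3$ consists of spheres. Below, closed incompressible surfaces are orientable and have positive genus. By the loop theorem they are $\pi_1$-injective.

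\medskip
\emph{Round 1: closed surfaces.} Consider disjoint unions of closed incompressible surfaces in $M_0$ such that no complementary component is a product between two of them. By Haken finiteness \cite[Chapter III]{Jaco}, the number of components is bounded. Let $F_1$ have as many as possible. It is essential by Lemma \ref{Lem:Criterion}. Every closed incompressible surface in $N=M_0\cut F_1$ is parallel to a component of $\partial N$.

\medskip
\emph{Round 2: a cohomology class.} The kernel of $H_1(\partial N;\mathbb Q)\to H_1(N;\mathbb Q)$ is isotropic for the intersection form. So for each boundary component $R$ of positive genus, the restriction $H^1(N;\mathbb Q)\to H^1(R;\mathbb Q)$ is non-zero. A rational vector space is not a finite union of proper subspaces, so some $\phi\in H^1(N;\mathbb Z)$ is non-zero on every such $R$. Hence $\phi$ is non-zero on every closed incompressible surface in $N$.

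By Lemma \ref{Lem:Exist}, there is an essential surface $F_2$ in $M_1\subset N$ dual to the restriction of $\phi$. Then $\phi$ vanishes on $M_2\subset M_1\cut F_2$. The components of $M_2$ are $\pi_1$-injective in $N$, so they contain no closed incompressible surface. They are irreducible with non-empty boundary, so they are handlebodies.

\medskip
\emph{Round 3: discs.} Apply Lemma \ref{Lem:Exist} to a complete system of meridian discs for $M_2$. This gives an essential union of discs $F_3$ whose components span $H_2(M_2,\partial M_2)\cong H^1(M_2)$. So every class in $H^1(M_2)$ vanishes on $M_2\cut F_3$. The fundamental group of each piece is a free factor of the free group of its handlebody, and is therefore trivial. Hence the components of $M_3$ are simply connected, and $\partial M_3$ consists of spheres.

\medskip
This proves that {\sc Essential boundary pattern} is in NP.

\section{Certifying an inessential pattern}\label{Sec:Inessential}

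\begin{proposition}[A light violating disc]\label{Prop:Violating}
Let $M$ be connected and irreducible, with inessential pattern. Then a minimal violating disc $S$ has exponential weight.
\end{proposition}

\begin{proof}
We show that its vector $y$ of block sizes is fundamental. If not, choose a non-trivial decomposition $y=z+z'$, and positions of $S(z)$ and $S(z')$, with fewest double curves. There is at least one, since $S$ is connected.

Every trace curve cuts off a cap, as $S$ is a small polygon. Take such a cap $D_1$ of least area, with frontier $c_1$. It is a patch. If the corresponding double curve were one-sided, then $D_1$ and a M\"obius band would form a projective plane. There is none in an orientable irreducible manifold with boundary. So $c_1$ is an end of a vertical surface $V$, whose other end $c_2$ is not in $D_1$.

Suppose that $c_2$ cuts off no cap disjoint from $D_1$. Then it cuts off a cap $D_2\supset D_1$. If $c_2$ is an arc and $S$ is a $k$-gon, then $D_2$ has at most $k-2$ corners. So $D_2\cup V\cup D_1$ is a sphere or has at most $2(k-2)<k$ corners. By minimality it is not violating. By Lemma \ref{Lem:Surgery}, $(S-D_2)\cup V\cup D_1$ is violating. But this beats $S$, by Lemma \ref{Lem:Exchange}(1).

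So $c_2$ cuts off a cap $D_2$ disjoint from $D_1$. The surface $D_1\cup V\cup D_2$ beats $S$ by Lemma \ref{Lem:Exchange}(1), so it is not violating. By Lemma \ref{Lem:Surgery}, both discs $S_1,S_2$ of Lemma \ref{Lem:Exchange}(2) are violating, and so neither beats $S$. Hence $D_1$ and $D_2$ lie on the same side of $V$ and have equal area. So $D_2$ is also a patch, and the two patches come from different summands. Making the regular switch at this double curve alone swaps them. The result is a non-trivial decomposition with fewer double curves, which is a contradiction.
\end{proof}

The certificate that $P$ is inessential consists of a normal union of spheres $\Sigma$ in $M$ and a normal violating disc $S$ in $M^\Sigma$. One of polynomial size exists, by Lemma \ref{Lem:Spheres} and Proposition \ref{Prop:Violating}. The verifier checks that $\Sigma$ consists of spheres and that $S$ is a small polygon, as in Lemma \ref{Lem:Compute}.

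It then applies orbit counting to the pieces into which $\partial S$ cuts the boundary triangles. This gives the Euler characteristic of each component of $\partial M\cut\partial S$, and the vertices of the triangulation that it contains. Since $\partial S$ crosses $P$ at most three times, the part of $P$ in each component can be read off. So the verifier can confirm that $\partial S$ bounds no standard disc. This completes the proof of Theorem \ref{Thm:Main}.

\section{The algorithm to determine incompressibility}\label{Sec:Algorithms}

\begin{proof}[Proof of Corollary \ref{Cor:NP}]
The empty pattern is essential exactly when the boundary is incompressible. A knot is non-trivial exactly when its exterior has incompressible boundary, and the exterior can be triangulated in polynomial time from a diagram \cite{HLP}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{Cor:Algorithms}]
For the first statement, run through the certificates of both kinds. As $M$ is irreducible we may take $\Sigma$ to be empty, so a certificate of inessentiality is a violating disc in $M$. The empty pattern gives unknot recognition.

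Given an orientable normal surface $S$, triangulate $X=M\cut S$. Let $R$ be the closure of $\partial X-S^\pm$. Cone off each boundary circle of $R$, and subdivide the resulting closed surface barycentrically twice. Distinct cone points are then at distance at least four, the 1-skeleton is a simple graph, and each of its 3-cycles bounds a triangle. Identify $R$ with the complement of the open cells dual to the cone points. The dual 1-skeleton becomes a pattern $P$ on $X$, which lies in $R$ and contains $\partial R$. We show that $S$ is incompressible if and only if $P$ is essential, so that Theorem \ref{Thm:Main} decides the question.

A compression disc for $S$ is violating. Conversely, let $S$ be incompressible and let $Q$ be a small polygon in $X$. If $\partial Q$ lies in $S^\pm$, then $Q$ is trivial. If $\partial Q$ misses $S^\pm$, then it lies in a dual cell, crosses one edge of $P$ twice, or encircles a vertex of $P$, and again $Q$ is trivial. Otherwise $\partial Q$ meets $S^\pm$ in one arc. By our choice of subdivision, the remaining arc is parallel into $\partial R$ across a disc crossed by at most one arc of $P$. Sliding across this disc moves $\partial Q$ into $S^\pm$, where it bounds a disc. These two discs form a standard disc for $Q$.
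\end{proof}

\end{document}
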